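\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\rr}{\mathfrak r}
\newcommand{\bA}{\mathbf A}
\newcommand{\tA}{\tilde{\mathbf A}}
\newcommand{\tD}{\tilde{\mathbf D}}
\newcommand{\I}{\mathrm I}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\MW}{\operatorname{MW}}

\title[Equality in Miyaoka's bound]
{Equality in Miyaoka's bound for rational curves on $K3$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Miyaoka's inequality for rational curves of small degree becomes
an equality on exactly four complex $K3$-surfaces, which carry $28$, $32$, $36$,
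and~$40$ such curves (Theorem~\ref{th.main}). We also classify the
configurations of $24$ rational degree~$d$ curves in the whole range $n>50d^2$,
where the bound equals~$24$ (Theorem~\ref{th.24}). This completes the answer to
a question of Miyaoka and disproves a conjecture of Degtyarev and Rams.
\end{abstract}

\maketitle

\section{Introduction}

Most sharp bounds on the number of rational curves on a polarized $K3$-surface
concern lines or conics, and they are found one degree at a time. A bound that
is uniform in all degrees was obtained by Miyaoka \cite[Proposition~A]{Miy09}.
Let $X$ be a complex $K3$-surface of degree~$2n$, and let $r_j$ be the number of
irreducible, possibly singular, rational curves of degree~$j$ on~$X$. Then
\begin{equation}\label{eq.M}
r_1+2r_2+\dots+dr_d\le\frac{24dn}{n-2d^2}\qquad\text{whenever } n>2d^2.
\end{equation}
Following~\cite{DR}, denote by $\rr(2n,d)$ the maximum of~$r_d$ over all
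surfaces of degree~$2n$. In particular, \eqref{eq.M} gives
\begin{equation}\label{eq.24}
\rr(2n,d)\le24\qquad\text{for } n>50d^2.
\end{equation}

The sharpness of~\eqref{eq.24} has been studied for $n\gg d$ by
Degtyarev~\cite{Deg}, Rams and Sch\"utt \cite{RS24,RSsmooth}, and Degtyarev and
Rams~\cite{DR}. In that range all the curves are fiber components of one genus
one pencil. The inequality~\eqref{eq.M} itself can be an equality only when
the curves span a hyperbolic lattice. Our principal result describes all cases
where this happens, with no restriction on $n$ and~$d$.

\begin{theorem}[see \S\,\ref{proof.main}]\label{th.main}
Let $n>2d^2$. A complex $K3$-surface of degree~$2n$ with equality
in~\eqref{eq.M} exists if and only if
\begin{itemize}
\item $2n=28d^2$, $16d^2$, or $12d^2$, or
\item $2n=10d^2$ and $d$ is even.
\end{itemize}
In each of the four cases, the surface is unique up to abstract isomorphism. Its
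rational curves of degree at most~$d$ are smooth and have degree~$d$. Their
number $N=\rr(2n,d)$ and their dual graph are given in Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]
\caption{The extremal configurations. Each surface has Picard rank~$20$, and $T$
is its transcendental lattice.}\label{tab}
\begin{tabular}{cccll}
\hline
$N$&$2n/d^2$&valency&dual graph&$T$\\
\hline
$28$&$28$&$3$&Coxeter graph&$[2,1,4]$\\
$32$&$16$&$4$&points and non-vertical lines of $\F_4^2$&$[4,2,4]$\\
$36$&$12$&$5$&Sylvester graph&$[2,1,8]$\\
$40$&$10$&$6$&$6\tA_3$ and $16$ torsion sections&$[4,0,4]$\\
\hline
\end{tabular}
\end{table}

We deduce Theorem~\ref{th.main} from a stronger statement that involves no
polarization. Miyaoka's argument shows (see \S\,\ref{s.BMY}) that a sum~$D$ of
$N\ge24$ distinct rational curves on a $K3$-surface satisfies
\begin{equation}\label{eq.D}
D^2\ge\tfrac14N(N-24).
\end{equation}
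For smooth curves this means that there are at least $N(N-16)/8$ pairwise
intersections, a quantitative companion to Nikulin's bound of $16$ disjoint
curves~\cite{Nik}. We call~$D$ \emph{extremal} if $N>24$ and \eqref{eq.D} is an
equality.

\begin{theorem}[see \S\,\ref{proof.main}]\label{th.extremal}
Every extremal divisor has smooth components and normal crossings. The dual
graphs and the surfaces that occur are precisely those in Table~\ref{tab}.
\end{theorem}

\begin{corollary}[see \S\,\ref{proof.ball}]\label{cor.ball}
Let $D$ be a normal crossing union of $N$ smooth rational curves on a projective
$K3$-surface~$X$, and let $p\ge2$ be an integer. The orbifold
$(X,(1-1/p)D)$ is a quotient of the complex ball if and only if $D$ is as in
Table~\ref{tab} and $(N,p)=(28,7)$, $(32,4)$, or~$(36,3)$.
\end{corollary}

Next we turn to~\eqref{eq.24}. Miyaoka \cite[\S\,3]{Miy09} asked which
configurations attain this bound. The question is answered in~\cite{DR} for $nd$
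odd and $n\gg d$. The next theorem answers it in general.

\begin{theorem}[see \S\,\ref{proof.24}]\label{th.24}
Let $n>50d^2$. Any $24$ rational curves of degree~$d$ on a complex $K3$-surface
of degree~$2n$ are the components of the singular fibers of a genus one pencil,
and all these fibers have the same type~$\I_m$, $m\le4$. A surface with such a
pencil exists if and only if
\begin{itemize}
\item $m=1$ and $d\ge3$, or
\item $m=2$, $d\ge2$, and $nd$ is even, or
\item $m=3$ and $n\equiv d^2\bmod3$, or
\item $m=4$, $n$ is even, and $n\equiv d^2+x^2+y^2\bmod4d$ for some
$x,y\in\Z$.
\end{itemize}
\end{theorem}

\begin{remark}
For $n\gg d$, the first three criteria are known, see
\cite{Deg,DR,RS24,RSsmooth}. For $m=4$, it is conjectured in \cite[\S\,5]{DR}
that the criterion is $n\equiv2d^2\bmod4d$. This condition is sufficient (take
$x=d$, $y=0$), but it is not necessary for any $d\ge2$ (take $x=d$, $y=2$). On
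the other hand, for $d$ odd our criterion agrees with the expectation stated in
\cite[\S\,3.1]{DR}.
\end{remark}

The four configurations in Table~\ref{tab} are not new. The first three are
realized by the surfaces with the most lines in degrees $28$, $16$, and~$12$,
found by Degtyarev~\cite{Deg}, and the first one goes back to Naruki's work on
ball quotients~\cite{Nar}. The last one lies on Shioda's modular surface of
level~$4$ and is studied by Shimada~\cite{Shi20}. What is new is that there are
no other cases of equality. We do not determine $\rr(2n,d)$ for the remaining
pairs with $n\le50d^2$.

As in~\cite{Deg}, we study a configuration through the pencil defined by a
shortest cycle of its dual graph. No machine enumeration is needed, for two
reasons. First, varying the weights in the orbifold inequality shows that an
extremal graph is regular. Second, the bound $\rho(X)\le20$ fixes all but $19$ of
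its eigenvalues, and the rest are controlled by the first five moments.

In \S\,\ref{S.prelim} we collect the facts that we use. Configurations of $24$
curves are treated in \S\,\ref{S.24}, and extremal divisors in
\S\,\ref{S.extremal}. The results stated above are deduced in \S\,\ref{S.proof}.

\section{Preliminaries}\label{S.prelim}

All surfaces are complex and projective. A $K3$-surface of degree~$2n$ is a pair
$(X,h)$ with $h$ very ample and $h^2=2n$. Root lattices are negative definite,
and $[a,b,c]$ is the lattice with Gram matrix
$\bigl(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\bigr)$. For standard facts on
$K3$-surfaces and Mordell--Weil lattices we refer to \cite{Huy,SS}.

\subsection{Pencils}\label{s.pencils}
An irreducible rational curve of square~$0$ is a fiber of a genus one pencil.
Similarly, smooth rational curves forming an affine Dynkin diagram support such
a fiber. The \emph{length} of a fiber is the sum of the multiplicities of its
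components. A fiber of length $5$ or~$7$ has type $\I_5$ or~$\I_7$, respectively.

If $c(\Phi)$ is the number of components of a singular fiber~$\Phi$, then its
Euler number $e(\Phi)$ is $c(\Phi)$ for the types~$\I_m$ and $c(\Phi)+1$ for the
other (additive) types. One has
\[
\sum e(\Phi)=24,\qquad \sum\bigl(c(\Phi)-1\bigr)\le18.
\]
Let $D$ be a sum of distinct rational curves. A fiber is called \emph{full} if
all its components belong to~$D$. If there are $a$ full fibers, then the
number~$V$ of vertical components of~$D$ satisfies
\begin{equation}\label{eq.V}
V\le24,\qquad V\le\sum\bigl(c(\Phi)-1\bigr)+a\le18+a.
\end{equation}
The \emph{valency} of a component~$C$ is $(D-C)\cdot C$. A horizontal component
meets every full fiber, so its valency is at least~$a$.

\subsection{Orbifold inequalities}\label{s.BMY}
Let $D=C_1+\dots+C_N$ be a sum of distinct rational curves on a $K3$-surface,
with arbitrary singularities. Miyaoka's orbibundle inequality (see~\cite{Miy08}
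and, for reducible curves, \cite{Miy09}) reads
\begin{equation}\label{eq.orbi}
\tfrac12\alpha^2(D^2+6N)-6N\alpha+72\ge0\qquad\text{for all }\alpha\in[0,1].
\end{equation}
If $N\ge24$, then $\alpha=1$ gives $D^2\ge0$. Hence we can take
$\alpha=6N/(D^2+6N)$, and this gives~\eqref{eq.D}.

If the $C_i$ are smooth and $D$ has normal crossings, the weights may be chosen
independently. Langer's inequality $(K_X+\Delta)^2\le3e_{\rm orb}(X,\Delta)$
holds for each log canonical pair such that a multiple of $K_X+\Delta$ is
effective~\cite{Lan}. For $\Delta=\sum\alpha_iC_i$ we have
$e_{\rm orb}=24-2\sum\alpha_i+\sum_{i<j}\alpha_i\alpha_j\,C_i\cdot C_j$, so that
\begin{equation}\label{eq.weights}
72-6\sum_i\alpha_i+2\sum_i\alpha_i^2+\sum_{i<j}\alpha_i\alpha_j\,C_i\cdot C_j\ge0
\qquad\text{for all }\alpha_i\in[0,1].
\end{equation}
For equal weights, the left hand sides of \eqref{eq.orbi} and~\eqref{eq.weights}
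coincide.

\subsection{Very ample classes}
By~\cite{SD}, an ample class~$h$ with $h^2\ge10$ is very ample if and only if
$h\cdot f\ge3$ for the class~$f$ of each genus one pencil.

\begin{lemma}\label{lem.ample}
Let $f$ be the class of a genus one pencil, and let $h\in\NS(X)$ be positive on
all fiber components. If $3\le h\cdot f\le4d$ and $h^2=2n>100d^2$, then $h$ is
very ample.
\end{lemma}

\begin{proof}
Put $b=h\cdot f$. The class~$h$ lies in the positive cone. It suffices to exclude
an irreducible curve~$C$ with $C^2\in\{-2,0\}$, $x=C\cdot f\ge1$, and
$y=C\cdot h\le2$. By the Hodge index theorem, the Gram determinant
$2bxy-2nx^2-b^2C^2$ of $h,f,C$ is non-negative. This gives
$n\le2b+b^2\le24d^2$, a contradiction.
\end{proof}

\section{Type $\tA_{m-1}$ pencils with $24$ components}\label{S.24}

\subsection{The lattice}
Fix $m\in\{2,3,4\}$, put $\ell=24/m$, and let $R=\ell\bA_{m-1}$. Let
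$u\in R^\vee$ be the vector whose product with each simple root is~$1$; then
$u^2=-2(m^2-1)$. For the $j$-th fundamental weight~$y$ of a summand, one has
$u\cdot y=\frac m2y^2=-\frac12j(m-j)$. It follows that
\begin{equation}\label{eq.char}
u\cdot y\equiv\tfrac m2y^2\bmod\Z\quad\text{and}\quad2u\cdot y\in\Z
\qquad\text{for all }y\in R^\vee.
\end{equation}

Let $\Lambda$ be the even unimodular lattice of signature $(2,18)$. We call an
embedding $R\subset\Lambda$ \emph{admissible} if all roots of its primitive
hull~$W$ lie in~$R$.

\begin{lemma}\label{lem.lattice}
For an admissible embedding, $W/R\cong(\Z/m)^2$, and $T=R^\perp$ has the form
$T_0(m)$, where $T_0$ is unimodular of signature $(2,\ell-6)$. For
$\tau\in T\otimes\Q$, one has $u+\tau\in\Lambda$ if and only if $2\tau$ is a
characteristic vector of~$T_0$.
\end{lemma}

\begin{proof}
Regard $W/R$ as a code in $R^\vee\!/R=(\Z/m)^\ell$, and let $p$ be the prime
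dividing~$m$. Since $W$ is even and has no new roots, a word of order~$p$ has
weight $8$ or~$12$ if $m=2$, weight~$6$ if $m=3$, and weight $4$ or~$6$ if $m=4$.
For even~$m$, a word of order~$2$ and weight~$\ell$ must be the only word of
order~$2$, as its sum with another one would have a forbidden weight.

The non-zero words of a three-dimensional code over~$\F_p$ have average weight
at most $\ell p^2/(p^2+p+1)$. In the three cases, this is less than $8$, $6$,
and~$4$, respectively. Hence $W/R$ is generated by two elements.

The group $T^\vee\!/T\cong W^\vee\!/W$ has order $m^\ell/|W/R|^2$. It is
annihilated by~$m$ and has at most $\operatorname{rank}T=\ell-4$ generators.
Therefore $W/R\cong(\Z/m)^2$ and $T^\vee=\frac1mT$, that is, $T=T_0(m)$ with
$T_0$ unimodular.

By~\eqref{eq.char}, we have $u\in W^\vee$. Hence the vectors~$\tau$ with
$u+\tau\in\Lambda$ form one coset of~$T$. Given $z\in T^\vee$, choose
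$y\in W^\vee$ with $y+z\in\Lambda$. Then
\[
\tau\cdot z\equiv-u\cdot y\equiv-\tfrac m2y^2\equiv\tfrac m2z^2\bmod\Z.
\]
In terms of~$T_0$, this says that $2\tau$ is characteristic. The halves of the
characteristic vectors also form one coset of~$T$.
\end{proof}

Consider a pencil~$|f|$ with $\ell$ fibers of type~$\I_m$. Choose
$f'\in H^2(X;\Z)$ with $f'^2=0$ and $f\cdot f'=1$, and identify
$\langle f,f'\rangle^\perp\cong f^\perp\!/f$ with~$\Lambda$. The fiber components
generate a copy of~$R$ in~$\Lambda$. It is admissible, since a root of $\NS(X)$
orthogonal to~$f$ is, up to sign, a sum of fiber components.

Such pencils exist for each~$m$. For $m=2$, take $y^2=x(x-a)(x-b)$ with general
binary quartics $a,b$. For $m=3$, take a general quadratic base change of the
Hesse pencil. For $m=4$, take the elliptic modular surface of level~$4$.

\subsection{The degrees}
Denote by $(*_m)$ the following condition on $(n,d)$:
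\begin{itemize}
\item[$(*_2)$] $nd$ is even;
\item[$(*_3)$] $n\equiv d^2\bmod3$;
\item[$(*_4)$] $n$ is even and $n-d^2$ is a sum of two squares modulo~$4d$.
\end{itemize}

\begin{proposition}\label{prop.degrees}
Suppose that $X$ has a pencil with $\ell$ fibers~$\I_m$ and that $h\in\NS(X)$,
$h^2=2n$, has degree~$d$ on each of their components. Then $(*_m)$ holds.
Conversely, if $(*_m)$ holds, $md\ge3$, and $n>50d^2$, then such a pair $(X,h)$
exists with $h$ very ample.
\end{proposition}

\begin{proof}
Fix a characteristic vector $c\in T_0$, and let $q(w)$ be the square of~$w$
in~$T_0$. We first check that $(*_m)$ is equivalent to
\begin{equation}\label{eq.cong}
n\equiv d^2+\tfrac m8q(w)\bmod md\qquad\text{for some }w\in dc+2T_0.
\end{equation}
If $m=2$, then $T_0$ is odd of signature $(2,6)$. Hence $\frac14q(w)$ ranges over
all integers for $d$ even, and over all odd integers for $d$ odd. If $m=3$, then
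$T_0$ is even of signature $(2,2)$, and $\frac38q(w)$ ranges over~$3\Z$. If
$m=4$, then $T_0=\Z^2$ and $w=(x+y,x-y)$ with $x+y\equiv d\bmod2$, so that
$\frac12q(w)=x^2+y^2$. Given the congruence $n\equiv d^2+x^2+y^2\bmod4d$, the
parity condition on $x+y$ means exactly that $n$ is even.

Now let $(X,h)$ be given. Write $h=md\,f'+\lambda+jf$ with $\lambda\in\Lambda$
and $j\in\Z$; then $2n\equiv\lambda^2\bmod2md$. Each simple root of~$R$ differs
from a fiber component by a multiple of~$f$. Hence the projection of~$\lambda$
to~$R^\vee$ is $du+mdy$ for some $y\in R^\vee$. By~\eqref{eq.char}, its square is
congruent to $d^2u^2\equiv2d^2$ modulo~$2md$. Since $my\in R$,
Lemma~\ref{lem.lattice} shows that the projection of~$\lambda$ to~$T^\vee$ is
$\frac12w$ with $w\in dc+2T_0$. This proves~\eqref{eq.cong}.

Conversely, fix an admissible embedding and a vector~$w$ as in~\eqref{eq.cong}.
Put $\lambda=du+\frac12w\in\Lambda$, and choose $j\in\Z$ so that
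$h=md\,f'+\lambda+jf$ has square~$2n$. The primitive hull~$S$ of $\Z f+\Z h+R$ in
the $K3$-lattice is hyperbolic of rank at most~$20$. By the surjectivity of the
period map, $S=\NS(X)$ for some $K3$-surface~$X$. We have
$S\cap f^\perp=\Z f\oplus W$. Since $1\le|u\cdot r|\le m-1$ for each root
$r\in R$, the product of~$h$ with any root of $S\cap f^\perp$ is a non-zero
multiple of~$d$.

After applying reflections and $\pm1$, we may assume that $f$ is nef. The
pencil~$|f|$ has $\ell$ fibers~$\tA_{m-1}$, which are of type~$\I_m$ because
$e(X)=24$. As $h\cdot f>0$, further reflections in fiber components make $h$
non-negative on all of them. In each fiber, the $m$ degrees are then positive
multiples of~$d$ with sum~$md$, so each equals~$d$. By Lemma~\ref{lem.ample}, $h$
is very ample.
\end{proof}

\subsection{Reduction to a pencil}
For $n\gg d$, the next statement is contained in~\cite{RS24}. We need it in the
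full range of~\eqref{eq.24}.

\begin{proposition}\label{prop.vertical}
If $n>50d^2$, then any $24$ rational curves of degree~$d$ on a $K3$-surface of
degree~$2n$ are fiber components of one genus one pencil.
\end{proposition}

\begin{proof}
Let $D=C_1+\dots+C_{24}$ be the sum of the curves. By the Hodge index theorem,
\begin{equation}\label{eq.Hodge}
100\Bigl(\sum x_iC_i\Bigr)^2<\Bigl(\sum x_i\Bigr)^2
\qquad\text{whenever }\sum x_i\ne0.
\end{equation}
In particular, $C_i^2\le0$ and $C_i\cdot C_j\le2$. The Gram matrix of the curves
has rank at most~$20$, so it is not negative definite. Hence $D$ supports a
fiber of some pencil.

Assume that this pencil has a horizontal curve~$C_i$. Then the curves span a
hyperbolic lattice, so that \emph{every} fiber~$F$ supported on~$D$ has
horizontal curves among the~$C_i$. Let $g$ be the length of~$F$, and let
$P_1,\dots,P_s$ be any $s\ge1$ horizontal curves. The divisor
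$(2+s/g)F+\sum P_i$ has square at least $2s(g+s)/g$ and coefficient sum
$2(g+s)$. Thus \eqref{eq.Hodge} gives
\begin{equation}\label{eq.gs}
g(g+s)>50s.
\end{equation}
For $s=1$ we obtain $g\ge7$. Hence all $C_i$ are smooth, and their dual
graph~$\Gamma$ is simple and has no cycles of length less than~$7$. All
valencies are at most~$3$, since $\tD_4$ has length~$6$. Furthermore,
\eqref{eq.Hodge} shows that
\begin{equation}\label{eq.edges}
\#\text{edges}-\#\text{vertices}\le2\qquad\text{in each subgraph of }\Gamma.
\end{equation}

Since $D^2\ge0$ by~\eqref{eq.D}, the graph has a cycle. Let $F$ be a shortest
one, of length~$g$, and let its pencil have $a$ full fibers and $s$ horizontal
curves. Then $a\le3$, and $a+s\ge6$ by~\eqref{eq.V}. In the subgraph induced on
the full fibers and the horizontal curves, the difference in~\eqref{eq.edges} is
at least $(a-1)(s-1)$. It follows that $a=1$ and $s\ge5$. Then $g\ge14$
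by~\eqref{eq.gs}.

Let $\Gamma_0$ be the connected component containing~$F$. The other components
are negative definite because $a=1$. By~\eqref{eq.edges}, the first Betti number
of~$\Gamma_0$ is at most~$3$. If it were~$3$, then $\Gamma_0$ would be a planar
graph with four faces and at most $26$ edges, contradicting $g\ge14$. Also, there
is no room for two disjoint cycles. Hence $\Gamma_0$ consists of a \emph{core},
which is a cycle or a subdivided theta graph, and of trees, each attached to the
core by one edge.

Each of these trees contains at most one horizontal curve, so it has at most
$1+(24-g-s)\le6$ vertices. Therefore it is a Dynkin diagram or~$\tD_5$. In the
latter case, it supports a fiber of degree~$8d$. A chain of $13$ curves of~$F$ is
disjoint from this fiber and must lie in another fiber of the same degree, which
is impossible. Thus all attached trees are negative definite.

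The kernel of the Gram matrix has dimension at least~$4$. Pick a vertex of the
core, trivalent in the core if there is such a vertex. There is a kernel vector
$x\ne0$ that vanishes at this vertex and at two of its neighbors in the core. If
$x$ vanishes at a vertex of the core, then it vanishes on the trees attached
there, and so its values at the neighbors in the core sum to zero. Moving along
the core, we conclude that $x=0$ on~$\Gamma_0$. Hence $x=0$, a contradiction.
\end{proof}

\section{Extremal configurations}\label{S.extremal}

Throughout this section, $D$ is an extremal divisor with dual graph~$\Gamma$.
Since $D^2$ is even, we can write
\[
N=24+4k,\qquad D^2=Nk,\qquad k\in\Z,\quad k\ge1.
\]

\subsection{Regularity}

\begin{lemma}\label{lem.nc}
The components of~$D$ are smooth, and $D$ has normal crossings.
\end{lemma}

\begin{proof}
For a component~$C$, apply~\eqref{eq.D} to $D-C$. We get
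$2D\cdot C-C^2\le2k+\frac{23}4$, hence
\begin{equation}\label{eq.delete}
D\cdot C\le k+2+\tfrac12C^2.
\end{equation}
Let $0<Z\le D$ be nef. At most $D\cdot Z-Z^2$ components of $D-Z$ meet~$Z$. If
$Z^2>0$, then at most $19$ components are disjoint from~$Z$, by the Hodge index
theorem. If $Z$ is a fiber, then at most $24$ components are vertical.

If $C$ is singular, then $C^2\ge0$, and $Z=C$ gives $N\le24+(k+2)$, which is
false. Thus all components are smooth. By~\eqref{eq.delete}, they satisfy
$D\cdot C\le k+1$ and have valency at most $k+3$.

If $D$ does not have normal crossings, let $Z$ be the sum of two tangent or three
concurrent components. It is nef, and $D\cdot Z\le3k+3$. If $Z^2>0$, then
$N\le3+19+(3k+1)$, which is false. Hence $Z$ is a fiber of type III or~IV. Its
pencil has at most $3k+3$ horizontal components, and $V\le18+a\le21+k$
by~\eqref{eq.V}. These bounds add up to~$N$, so they are attained. Thus there are
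$a=k+3$ full fibers and $3k+3$ sections, and each section meets only the full
fibers.

Write $D=D_{\rm h}+D_{\rm v}$ for the horizontal and vertical parts. Sum, over
all singular fibers~$\Phi$, the difference between $e(\Phi)$ and the number of
components of~$D$ in~$\Phi$. The result is $24-V=3-k\le2$, and $Z$
contributes~$1$. So every other singular fiber is full of type~$\I_m$, with at
most one exception. The exception is either a full additive fiber or a
fiber~$\I_m$ with one component missing. Therefore $D_{\rm v}^2\ge-2$, and
\[
D^2=D\cdot D_{\rm h}+D_{\rm h}\cdot D_{\rm v}+D_{\rm v}^2
\ge(3k+3)(2k+4)-2>4k^2+24k=Nk.
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem.regular}
The graph~$\Gamma$ is regular of valency $v=k+2$. Equivalently, $D\cdot C=k$ for
each component~$C$.
\end{lemma}

\begin{proof}
The left hand side of~\eqref{eq.weights} vanishes when all weights equal
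$\alpha=6/(k+6)$. This is an interior point of the cube, so all partial
derivatives vanish there. Thus $\alpha(4+v_i)=6$, where $v_i$ is the valency
of~$C_i$.
\end{proof}

Let $F$ be a shortest cycle of~$\Gamma$ and $g$ its length, where a double edge
counts as a cycle of length~$2$. Then $F$ is a fiber of type~$\I_g$, and
$F\cdot D=gk$. Every full fiber of this pencil has length~$g$. Since $a\le v$,
we obtain from~\eqref{eq.V} that
\begin{equation}\label{eq.girth}
gk\ge N-V\ge\max\{4k,\;3k+4\}.
\end{equation}
In particular, $g\ge4$.

\subsection{Type $\tA_3$ pencils}

\begin{proposition}\label{prop.4}
If $g=4$, then $N=40$ and $X$ is the elliptic modular surface of level~$4$. The
divisor~$D$ consists of its six fibers~$\I_4$ and its $16$ sections.
\end{proposition}

\begin{proof}
By~\eqref{eq.girth}, we have $k\ge4$ and $V=24$, and the $4k$ horizontal curves
are sections. Since $V=24$, all singular fibers are full and multiplicative, so
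they are $6\I_4$. The Mordell--Weil group is $W/R\cong(\Z/4)^2$ by
Lemma~\ref{lem.lattice}; hence $k=4$. The pencil is a pull-back of the universal
curve over~$X(4)$. Comparing the Euler numbers shows that the base change has
degree one.
\end{proof}

\subsection{Graphs of girth at least five}

\begin{proposition}\label{prop.5}
If $g\ge5$, then $\Gamma$ is one of the first three graphs in Table~\ref{tab}.
\end{proposition}

\begin{proof}
Counting the vertices within distance two of a given one gives $N\ge v^2+1$, that
is, $k\le4$.

\emph{The case $k=1$.} We have $g\ge7$ by~\eqref{eq.girth}, and a cubic graph of
girth at least~$8$ has at least $30$ vertices. Hence $g=7$, and \eqref{eq.girth}
is an equality. Thus $D$ consists of three fibers~$\I_7$ and seven sections. The
Mordell--Weil group is finite and the square of its order divides~$7^3$, so it
is~$\Z/7$. If a generator meets the components numbered $j_1,j_2,j_3$, the height
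formula gives $\sum j_i(7-j_i)=28$. Up to signs and order, the only solution is
$(1,2,3)$. This is the standard description of the Coxeter graph.

In the other cases we use the adjacency matrix~$A$. The Gram matrix $A-2I$ has
rank at most~$20$. Hence the spectrum of~$A$ consists of~$v$, of $N-20$ copies
of~$2$, and of $19$ further numbers $\theta_i\ge-v$. Put $s_j=\sum\theta_i^j$. As
$g\ge5$, the traces of $A,A^2,A^3,A^4$ are $0$, $Nv$, $0$, $Nv(2v-1)$. This gives
\[
\begin{array}{c|rrrr}
k&s_1&s_2&s_3&s_4\\\hline
2&-28&64&-160&448\\
3&-37&91&-253&739\\
4&-46&124&-376&1024
\end{array}
\]
Below, $J$ is the all-one matrix.

\emph{The case $k=4$.} Here $\sum\theta_i^2(\theta_i+3)^2=-116$, which is absurd.

\emph{The case $k=3$.} Here $\sum(\theta_i+1)^2(\theta_i+3)^2=0$. Hence $\Gamma$
is connected, with eigenvalues $5,2,-1,-3$, and $(A-2I)(A+I)(A+3I)=4J$. Let $A_j$
be the matrix of the distance~$j$ relation. Then $A_2=A^2-5I$, and the last
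identity becomes $AA_2=4A+2A_2+4A_3$. Thus $\Gamma$ is distance-regular with
intersection array $\{5,4,2;1,1,4\}$. The only such graph is the Sylvester graph
\cite[Theorem~13.1.2]{BCN}.

\emph{The case $k=2$.} If $g=5$, then \eqref{eq.girth} is an equality, so that
$V=22$ and $a=4$. The horizontal curves have valency~$4$, so they meet only the
four full fibers~$\I_5$. The two remaining vertical curves then have valency at
most~$1$, a contradiction.

Hence $g\ge6$. Then $A^5$ has trace zero, $s_5=-1408$, and
\[
\sum\theta_i^2(\theta_i+2)^2(\theta_i+4)=0,\qquad
\sum\theta_i^2(\theta_i+2)^2=64.
\]
Therefore all $\theta_i$ lie in $\{0,-2,-4\}$, and $-4$ occurs. Thus $\Gamma$ is
connected and bipartite. View it as a system of $16$ points and $16$ lines with
incidence matrix~$B$. Two points lie on at most one line. The graph of
non-collinear pairs of points is cubic, and its matrix $J+3I-BB^t$ has only the
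eigenvalues $3$ and~$-1$. So this graph is a disjoint union of four complete
graphs. Adding them as new lines, we obtain an affine plane of order~$4$, and
the only such plane is~$\F_4^2$.
\end{proof}

\subsection{The surfaces}

\begin{proposition}\label{prop.T}
The components of~$D$ span $\NS(X)\otimes\Q$, one has $\rho(X)=20$, and the
transcendental lattice~$T$ is as in Table~\ref{tab}. In particular, $D$ is ample
and $X$ is determined by~$N$.
\end{proposition}

\begin{proof}
The Gram matrix has rank~$20$. For $k=1,4$ this is clear from the pencil, and for
$k=2,3$ from the spectrum. This proves the first two assertions. A curve outside
$D$ cannot be orthogonal to all components, so $D$ is ample. For $k=1$, we have
$\det T=7^3/7^2=7$, whence $T=[2,1,4]$. For $k=4$, use Lemma~\ref{lem.lattice}.

For $k=2,3$ we first find the vertical curves. The $gk$ horizontal curves are
sections, because $F$ is a shortest cycle.

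If $k=3$, then $g=5$ and $V=21$, so that $a=3$ or~$4$. If $a=3$, then
\eqref{eq.V} shows that the Mordell--Weil group is finite, and its order is at
least~$15$. The only such group for an elliptic $K3$-surface is $(\Z/4)^2$, with
fibers~$6\I_4$, see~\cite{Shi00}. Hence $a=4$, and the vertical curves form
$4\tA_4+\bA_1$.

If $k=2$, then $g=6$, and $F$ is a triangle in $\F_4^2\subset\mathbb P^2(\F_4)$.
Take it for the coordinate triangle. The points and lines of $\mathbb P^2(\F_4)$
with three non-zero coordinates form three hexagons. We must discard the line at
infinity with its points, and the vertical lines. This removes four consecutive
vertices of one hexagon. Hence the vertical curves form $3\tA_5+\bA_2$.

In both cases, counting valencies shows that some sections intersect. Hence the
Mordell--Weil group $\MW$ is infinite. So it has rank one, and the root lattice
of the pencil is $4\bA_4+\bA_1$ or $3\bA_5+\bA_2$, respectively.

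For a section $P\le D$, put $P'=P-D/(gk)$. Let $\pi(P)$ be the projection of~$P'$
to the orthogonal complement of the root lattice in $(F^\perp\!/F)\otimes\Q$,
where $F^\perp$ is taken in $\NS(X)$. Then $\sum_P\pi(P)=0$, and the difference
of two sections $P,Q$ in $\MW$ has height $-(\pi(P)-\pi(Q))^2$. One has
\[
P'^2=-2-\frac2g+\frac{N}{g^2k},\qquad P'\cdot C=P\cdot C-\frac1g
\]
for each vertical component~$C$. The projection of~$P'$ to the root lattice of a
full fiber has square $-(g^2-1)/(12g)$.

For $k=3$, these formulas give $\pi(P)=0$ for the five sections meeting~$\bA_1$,
and $\pi(P)^2=-\frac3{10}$ for the others. Thus the torsion of $\MW$ has order
$t\ge5$, and a generator modulo torsion has height $3/(10j^2)$ for some integer
$j\ge1$. Then $\det T=375/(jt)^2$, which forces $j=1$ and $\det T=15$. Over~$\Z_3$, the
lattice $\NS(X)$ is the sum of a unimodular lattice and
$\langle-\frac3{10}\rangle$. Of the two candidates $[2,1,8]$ and $[4,1,4]$, only
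the first has the opposite discriminant form at~$3$.

For $k=2$, we get $\pi(P)=\pm\xi$ with $\xi^2=-\frac1{24}$ for the six sections
meeting~$\bA_2$, and $\pi(P)=\pm3\xi$ for the six others. Hence the torsion has
order $t\ge3$. Since $\sum\pi(P)=0$, some difference of sections has
height~$\frac16$. As above, $\det T=108/(jt)^2$, which is $3$ or~$12$. Now $X$
contains $16$ disjoint smooth rational curves, so it is a Kummer
surface~\cite{Nik}. Hence $T=T'(2)$ with $T'$ even, and $T=[4,2,4]$.

Each of the four lattices has an isometry of determinant~$-1$. By the
Shioda--Inose classification (see~\cite{Huy}), it therefore determines~$X$.
\end{proof}

\section{Proof of the main results}\label{S.proof}

\subsection{Proof of Theorems~\ref{th.main} and~\ref{th.extremal}}
\label{proof.main}
Let $D$ be the sum of all $N$ rational curves of degree at most~$d$ on $(X,h)$,
and put $\sigma=D\cdot h/d\le N$. Assume that \eqref{eq.M} is an equality. Then
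$\sigma>24$, and the Hodge index theorem and~\eqref{eq.D} give
\[
\frac{\sigma^2d^2}{2n}\ge D^2\ge\frac{N(N-24)}4\ge\frac{\sigma(\sigma-24)}4.
\]
Equality in~\eqref{eq.M} means that the outer terms agree. Hence $\sigma=N$, all
curves have degree~$d$, the divisor~$D$ is extremal, and $2n=Nd^2/k$.

By Lemma~\ref{lem.nc} and Propositions \ref{prop.4}, \ref{prop.5},
and~\ref{prop.T}, every extremal divisor is as in Table~\ref{tab}. If $N=40$,
then $n=5d^2$ is even by Proposition~\ref{prop.degrees} with $m=4$, so that $d$
is even.

It remains to realize the four cases. By \cite[Theorem~1.2]{Deg}, there are
smooth $K3$-surfaces $(X,h)$ of degrees $28$, $16$, $12$ with $28$, $32$, $36$
lines, respectively. For each~$d$, the pair $(X,dh)$ gives equality
in~\eqref{eq.M}; in particular, the sum of the lines is extremal.

On the modular surface of level~$4$, let $D$ be the sum of the six singular
fibers and the $16$ disjoint sections. Then $D^2=160$, so $D$ is extremal, and
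hence ample. The sum of $16$ disjoint smooth rational curves is divisible by~$2$
in $\NS(X)$, see~\cite{Nik}. Therefore $h=\frac12D$ is an integral class. By
\eqref{eq.V}, every pencil~$|f|$ has at least $16$ horizontal components of~$D$,
so that $h\cdot f\ge8$. Thus $h$ is very ample of degree~$40$, and the $40$
components are conics. For each even~$d$, the pair $(X,\frac d2h)$ gives equality
in~\eqref{eq.M}. \qed

\subsection{Proof of Corollary~\ref{cor.ball}}\label{proof.ball}
Put $\alpha=1-1/p$. A compact ball quotient satisfies
$(K_X+\alpha D)^2=3e_{\rm orb}$. Hence the non-negative function~\eqref{eq.orbi}
vanishes at the interior point~$\alpha$, which must be a double root. This means
that \eqref{eq.D} is an equality and $\alpha=24/N$. So $D$ is extremal, and
$\alpha$ is one of $\frac67$, $\frac34$, $\frac23$, $\frac35$. The last value is
not of the form $1-1/p$.

Conversely, in the first three cases $K_X+\alpha D$ is ample by
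Proposition~\ref{prop.T}, and $(K_X+\alpha D)^2=3e_{\rm orb}$. An orbifold with
these two properties is a ball quotient~\cite{KNS}. \qed

\subsection{Proof of Theorem~\ref{th.24}}\label{proof.24}
By Proposition~\ref{prop.vertical}, the curves are vertical for some
pencil~$|f|$. Since $e(X)=24$, all singular fibers are full and multiplicative.
They have the same degree, hence the same type~$\I_m$. The inequality
$24-24/m\le18$ gives $m\le4$, and $md=h\cdot f\ge3$ since $h$ is very ample. For
$m=2,3,4$, the criteria now follow from Proposition~\ref{prop.degrees}.

For $m=1$ and $d\ge3$, surfaces of all sufficiently large degrees are constructed
in \cite[\S\,10]{RS24}. Replacing $h$ with $h-jf$ lowers $n$ by~$jd$. By
Lemma~\ref{lem.ample}, this yields every $n>50d^2$. \qed

\end{document}
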